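# On the exact minimax regret of batched bandits with many arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a batched bandit problem, $T$ observations are allocated to $k$ arms in $M$ batches, and rewards become available only at the end of each batch. The minimax regret is known up to logarithmic factors, a precision at which no benefit from choosing the batch sizes adaptively can be seen. For Gaussian rewards, every fixed $M\ge2$ and a growing number of arms, we determine the minimax regret including its leading constant. It is asymptotic to $C_M(2\sigma^2k\log k)^{1-\gamma}T^{\gamma}$ with $\gamma=1/(2-2^{1-M})$. We give $C_M$ in closed form for batch sizes that are fixed, drawn at random, or chosen from the data. The three constants agree for two batches and are strictly decreasing in this order for three or more.

## 1 Introduction

Sequential experiments reduce the cost of learning by moving observations toward the treatments that perform well. In clinical trials and many other applications, however, the allocation can be revised only a few times. The experimenter must then decide how to split the sample into batches and how to distribute each batch among the treatments, or *arms*. For two arms and two batches, the minimax version of this problem goes back to Somerville (1954) and Maurice (1957). Perchet et al. (2016) treat two arms and $M$ batches. They show that the minimax regret over a horizon $T$ is of order $T^\gamma$ up to logarithmic factors, where
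$$
\gamma=\frac1{2-2^{1-M}} .
$$

The work closest to ours is that of Gao et al. (2019), who ask how the regret depends on the number of arms $k$ and whether adaptively chosen batch sizes reduce it. For unit-variance Gaussian rewards with gaps at most $\sqrt k$, they prove an upper bound of order $\log k\,\sqrt{\log (kT)}\,\sqrt k\,T^\gamma$. Their lower bounds are of order $\sqrt k\,T^\gamma$ for fixed batch sizes and $M^{-2}\sqrt k\,T^\gamma$ for adaptive ones. These bounds leave open the exact order of the regret, and they do not decide whether adaptive batch sizes help at all. Ma, Chen and Scarlett (2026) find essentially the same minimax behavior for fixed and adaptive batches in kernelized bandits, while Lyu and Huang (2026) separate the two for Lipschitz bandits with one bit of memory.

In this paper we answer both questions for a fixed number of batches and many arms. In the setting of Gao et al. (2019), with $k\to\infty$ and $T\ge k^2$, we show that the minimax regret equals
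$$
(C_M+o(1))\,(2\log k)^{1-\gamma}\sqrt k\;T^\gamma ,
$$
and we compute $C_M$ for fixed and for adaptive batch sizes. Thus a power of $\log k$ is necessary and no power of $\log T$ is. Adaptive batch sizes give no first-order gain for $M=2$. They lower the regret by about 23% for $M=3$ and by about 33% for large $M$.

After introducing the model in Section 2, we prove a lower bound for all policies and construct policies that attain it (Section 3). These policies draw the sample sizes of the arms at random, and they split each batch into a part that nominates arms and a small part that evaluates the nominees. Section 4 separates the gain due to random batch sizes from the gain due to their dependence on the data. Section 5 discusses the scope of the results.

Several ingredients come from earlier work. The orders of magnitude of our batch sizes follow the recursion of Perchet et al. (2016). Lemma 2.2 is the posted-price argument of Myerson (1981), restated for selection problems. Evaluating a selected mean on held-out data is the device of Cox (1975), and sampling in inverse proportion to squared estimated gaps appears in Gupta, Koren and Talwar (2019). The truncation of likelihood ratios in our lower bound is standard in sparse signal detection; see Ingster and Suslina (2003). We prove all statements in the form in which we use them.

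**Notation.** We write $[n]=\{1,\dots,n\}$, $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$, and we set $0^0=1$. Logarithms are natural, and $L=2\log k$. Limits are taken as $k\to\infty$ unless we say otherwise.

## 2 Background on batched bandits

Each pull of arm $i\in[k]$ yields an independent $\mathcal N(\mu_i,\sigma^2)$ reward. The variance is known, and the mean vector lies in
$$
\Theta=\{\mu\in\mathbb R^k:\ \max_i\mu_i-\min_i\mu_i\le1\}.
$$
We denote a best arm by $*$ and call $\Delta_i=\mu_*-\mu_i$ the *gap* of arm $i$.

A policy with $M$ batches uses a *grid* of integers $0=t_0\le t_1\le\dots\le t_M=T$. Batch $j$ consists of the pulls at times $t_{j-1}+1,\dots,t_j$. The arms pulled in this batch may depend on the rewards from earlier batches and on an independent random seed. The grid is *static* if it is deterministic. It is *adaptive* if $t_j$ may also depend on the seed and on the rewards from batches before $j$. Let $N_{j,i}$ be the number of pulls of arm $i$ in the first $j$ batches. The minimax regret is
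$$
\inf_{\text{policies}}\ \sup_{\mu\in\Theta}\ \mathbb E_\mu\Big[\sum_{i=1}^k\Delta_iN_{M,i}\Big],
$$
which we denote by $R^{\rm st}$ for static grids and by $R^{\rm ad}$ for adaptive grids.

**Remark 2.1.** We allow $\sigma$ to depend on $k$. The setting of Gao et al. (2019) is obtained by taking $\sigma^2=1/k$ and multiplying the regret by $\sqrt k$.

The following lemma explains why random sample sizes are useful. It bounds the gap of the empirically best arm when the noise level $v$ is itself random.

**Lemma 2.2** (Selection under a random noise level). *Let $*\in\mathcal C\subseteq[k]$ and $z\in\mathbb R^{\mathcal C}$. For $v>0$, let $g(v)$ be the largest gap among the maximizers of $\mu_i+vz_i$ over $i\in\mathcal C$. Then $g$ is nondecreasing. If a measure $\Gamma$ on $(0,\infty)$ satisfies $v\,\Gamma([v,\infty))\le B$ for all $v>0$, then*
$$
\int g\,d\Gamma\le B\Big(\max_{i\in\mathcal C}z_i-z_*\Big).
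$$

*Proof.* The upper envelope of the lines $v\mapsto\mu_i+vz_i$ on $(0,\infty)$ consists of pieces of lines $i_0,\dots,i_n$ with increasing slopes, which meet at points $v_1<\dots<v_n$. We have $\Delta_{i_0}=0$ and $z_{i_0}\ge z_*$. Equality of consecutive lines at $v_l$ gives $\Delta_{i_l}-\Delta_{i_{l-1}}=v_l(z_{i_l}-z_{i_{l-1}})$. Hence
$$
g(v)=\sum_{l=1}^n v_l\,(z_{i_l}-z_{i_{l-1}})\,\mathbf 1\{v\ge v_l\}.
$$
This function is nondecreasing, and its integral is at most $B(z_{i_n}-z_{i_0})$. ∎

If $z$ is standard normal, then $\max_iz_i-z_*$ has expectation at most $\sqrt L$.

## 3 Asymptotic theory for the minimax regret

We measure regret in units of
$$
\rho=(\sigma^2kL)^{1-\gamma}\,T^\gamma .
$$
The horizon $T$ and the variance $\sigma^2$ may vary with $k$, subject to the following assumptions.

- **(A1)** The number of batches $M\ge2$ is fixed and $k\to\infty$.
- **(A2)** The horizon satisfies $T\ge\sigma^2kL^{2^M}$.
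- **(A3)** The cost of pulling every arm once is negligible, that is, $k=o(\rho)$.

For constant $\sigma$, (A3) follows from (A2). For $\sigma^2=1/k$, both hold for large $k$ whenever $T\ge k^2$.

Let $h=2^{M-1}-1$, and define
$$
\Pi_1=1,\qquad \Pi_{n}=(2^{n}-1)\,\Pi_{n-1}^2\quad(n\ge2),
$$
so that $\Pi_2=3$, $\Pi_3=63$ and $\Pi_4=59535$.

**Theorem 3.1** (Exact minimax regret). *Under (A1)–(A3), we have $R^{\rm st}/\rho\to C_M^{\rm st}$ and $R^{\rm ad}/\rho\to C_M^{\rm ad}$, where*
$$
C_M^{\rm st}=\Big(\frac{27}{4\cdot3^{h}}\Big)^{\frac1{2h+1}},\qquad
C_M^{\rm ad}=\Big(1+\frac1{2h}\Big)\Big(\frac{2\,(1-1/h)^{h-1}}{\Pi_M}\Big)^{\frac1{2h+1}} .
$$

We prove the lower bounds in Section 3.1 and the upper bounds in Section 3.2. Both parts use the scales
$$
\theta=\Big(\frac{T}{\sigma^2kL}\Big)^{\frac1{2^M-1}},\qquad
\nu_j=\sigma^2L\,\theta^{2^M-2^{M-j}},\qquad
s_j=\frac{\sigma}{\sqrt{\nu_j}},\qquad \delta_j=\sqrt L\,s_j,
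$$
for $0\le j\le M$. Here $\nu_j$ is the order of the number of pulls per arm in batch $j$, and $s_j$ is the corresponding standard error. The largest of $k$ such errors is of order $\delta_j$.

By construction, $k\nu_1=\rho$ and $k\nu_M=T$. Assumptions (A2) and (A3) give $\theta\ge L$ and $\nu_1\to\infty$. Moreover $\delta_1\le1/\theta$, and for $1\le j\le M-1$,
$$
k\nu_{j+1}\delta_j=\rho,\qquad \frac{s_j}{s_{j-1}}\le\frac1\theta,\qquad \frac{\delta_j}{s_{j-1}}\le\theta^{-1/2},\qquad s_j\ge\theta^{-2^M}. \tag{1}
$$
A parameter $f\in(0,1]$ will describe the fraction of arms that remain competitive after the first batch. Given $f$, we put $\varphi_1=1$ and $\varphi_j=f$ for $j\ge2$.

### 3.1 Asymptotic lower bound

For a nonnegative random variable $\xi$ with quantile function $Q_\xi$, we call $u\mapsto\int_0^uQ_\xi$ its *integrated quantile function*. We use the elementary fact that
$$
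\mathbb E[\xi w]\ge\int_0^uQ_\xi\qquad\text{whenever }0\le w\le1\text{ and }\mathbb E[w]\ge u. \tag{2}
$$
Equality holds for a suitable function $w$ of $\xi$ with $\mathbb E[w]=u$.

**Proposition 3.2** (Constraints on the limiting grid). *Assume (A1)–(A3). Suppose that, along a subsequence of $k$, some policies have maximal regret at most $(C+o(1))\rho$ with $C<\infty$. Then there is a number $a\ge0$ with the following property. For every $f\in(0,1]$, the number $r=C-(1-f)a$ is positive, and there are nonnegative random variables $y_1,\dots,y_M$ with $y_M=1$ whose integrated quantile functions satisfy*
$$
Y_1(1)\le a,\qquad Y_j(u)\ge\frac{\varphi_j}{r^2}\int_0^uY_{j+1}(v)^2\,dv\quad(1\le j\le M-1,\ 0\le u\le1). \tag{3}
$$
*If the grids do not depend on the rewards, the functions $Y_j$ can be chosen independently of $f$. If the grids are static, the $y_j$ are constants.*

*Proof.* Let $k'=\lceil fk\rceil$. Draw a set $\mathcal K$ of $k'$ arms uniformly, and draw $I$ uniformly from $\mathcal K$. Under the reference law $P$, the arms in $\mathcal K$ have mean $\mu_0=1-\theta^{-1/2}$ and all others have mean zero. Under the alternative $P_\Delta$, the mean of arm $I$ is raised by $\Delta\in[0,\theta^{-1/2}]$. Expectations without a subscript refer to $P$. Under $P$, the index $I$ remains uniform on $\mathcal K$ given $\mathcal K$ and the entire run of the policy. Put
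$$
x_j=N_{j,I}/\nu_j,\qquad y_j=t_j/(k\nu_j),\qquad x_0=0 .
$$
The first batch depends only on the seed, and $\sum_{i\in\mathcal K}N_{j,i}\le t_j$. Therefore
$$
\varphi_j\,\mathbb E[x_j\mid y_j]\le y_j . \tag{4}
$$

Under $P_\Delta$, a pull outside $\mathcal K$ costs $\mu_0+\Delta$, and a pull in $\mathcal K\setminus\{I\}$ costs $\Delta$. Hence, for $1\le j\le M-1$,
$$
(C+o(1))\rho\ \ge\ \mu_0(1-k'/k)\,\mathbb E[t_1]+\Delta\,\mathbb E_\Delta[t_{j+1}-N_{j+1,I}]. \tag{5}
$$
The law of $t_1$ does not depend on $f$, and taking $f=1/2$ shows that $\mathbb E[y_1]=\mathbb E[t_1]/\rho$ is bounded. We pass to a subsequence on which it converges, and call the limit $a$. For every $f$, the last term in (5) is then at most $(r+o(1))\rho$. In particular, $r\ge0$.

*Step 1: an arm with too few pulls remains hidden.* Fix $j\le M-1$ and suppose that $x_{j-1}$ is tight. We claim that for all $\eta,D>0$,
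$$
\limsup\ \mathbb E\big[(y_{j+1}\wedge D)\,\mathbf 1\{x_j\le\eta\}\big]\le r\sqrt\eta . \tag{6}
$$
Choose $\eta'>\eta$ and $\alpha\in(\eta/\eta',1)$. Set $\Delta=\delta_j/\sqrt{\eta'}$, which is at most $\theta^{-1/2}$ for large $k$. For $i\in\mathcal K$, consider the likelihood ratio of mean $\mu_0+\Delta$ against mean $\mu_0$ for the rewards of arm $i$. Denote it by $\Lambda_i'$ for the batches before $j$ and by $\Lambda_i''$ for batch $j$. Define
$$
U_i=(\Lambda_i'\wedge1)(\Lambda_i''\wedge k^\alpha)\,\mathbf 1\{N_{j,i}\le\eta\nu_j\},
$$
$$
\bar U=\frac1{k'}\sum_{i\in\mathcal K}U_i,\qquad
\pi=\frac1{k'}\sum_{i\in\mathcal K}\mathbf 1\{N_{j,i}\le\eta\nu_j\}.
$$
The allocation of batch $j+1$ is determined at the end of batch $j$. A change of measure and the bounds $U_i\le\Lambda_i'\Lambda_i''$ and $U_i\le k^\alpha$ give
$$
\mathbb E_\Delta[t_{j+1}-N_{j+1,I}]
=\mathbb E\Big[\frac1{k'}\sum_{i\in\mathcal K}\Lambda_i'\Lambda_i''\,(t_{j+1}-N_{j+1,i})\Big]
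\ge\mathbb E\Big[t_{j+1}\Big(\bar U-\frac{k^\alpha}{k'}\Big)_+\Big]. \tag{7}
$$

We next show that $\mathbb E|\bar U-\pi|\to0$. Let $\mathcal F$ be generated by $\mathcal K$, the seed and the rewards before batch $j$. Given $\mathcal F$, the $U_i$ are independent with second moments at most $k^\alpha$. The conditional variance of $\bar U$ is thus at most $k^\alpha/k'\to0$.

Suppose that $N_{j,i}\le\eta\nu_j$. If arm $i$ has the raised mean, then $\log\Lambda_i''$ is conditionally $\mathcal N(\tau/2,\tau)$ with $\tau\le 2(\eta/\eta')\log k$. By Chebyshev's inequality,
$$
1\ge\mathbb E[\Lambda_i''\wedge k^\alpha\mid\mathcal F]\ge\mathbb E[\Lambda_i''\mathbf 1\{\Lambda_i''\le k^\alpha\}\mid\mathcal F]\ge1-\frac{2}{(\alpha-\eta/\eta')^2\log k}.
$$
It follows that $\mathbb E|\bar U-\pi|\le\mathbb E[1-(\Lambda_I'\wedge1)]+o(1)$.

Let $S_n$ be the sum of the first $n$ standardized rewards of arm $I$. Then $\log\Lambda_I'=(\Delta/\sigma)S_N-\Delta^2N/(2\sigma^2)$ with $N=x_{j-1}\nu_{j-1}$. By (1), we have $\Delta^2\nu_{j-1}/\sigma^2\le1/(\eta'\theta)\to0$. Tightness of $x_{j-1}$ and Kolmogorov's maximal inequality imply that $\Lambda_I'\to1$ in probability. Hence $\mathbb E|\bar U-\pi|\to0$.

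Now combine (5), (7) and the identity $\Delta k\nu_{j+1}=\rho/\sqrt{\eta'}$ to obtain
$$
\limsup\ \mathbb E[(y_{j+1}\wedge D)\,\pi]\le r\sqrt{\eta'}.
$$
Since $I$ is conditionally uniform on $\mathcal K$, this expectation equals the one in (6). Letting $\eta'\downarrow\eta$ proves the claim.

*Step 2: passage to the limit.* The variable $y_1$ has bounded mean, so $y_1$ and, by (4), $x_1$ are tight. Suppose that $x_{j-1}$ and $x_j$ are tight. By (6),
$$
\limsup P(y_{j+1}\ge D)\le r\sqrt\eta/D+\limsup P(x_j>\eta),
$$
so $y_{j+1}$ is tight. By (4), so is $x_{j+1}$. Thus all these variables are tight, and they converge jointly in law along a further subsequence.

We keep the same symbols for the limits. Fatou's lemma gives $\mathbb E[y_1]\le a$. It also preserves (4), as one sees by testing against nonnegative continuous functions of $y_j$ with compact support. Finally, (6), lower semicontinuity and monotone convergence in $D$ give
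$$
\mathbb E[y_{j+1}\mathbf 1\{x_j<\eta\}]\le r\sqrt\eta\qquad(\eta>0). \tag{8}
$$
Since $y_M=1$ and $x_{M-1}$ is finite, this forces $r>0$.

If the grids do not depend on the rewards, then the law of $(y_1,\dots,y_M)$ for each $k$ does not depend on $f$. Extracting first the subsequence for $f=1$ makes its limit law the same for all $f$. For static grids, this law is a point mass.

*Step 3: quantiles.* Let $0<u<1$. If $\eta>Q_{x_j}(u)$, then $P(x_j<\eta)\ge u$, so (2) and (8) give $Y_{j+1}(u)\le r\sqrt\eta$. Hence $Q_{x_j}(u)\ge Y_{j+1}(u)^2/r^2$. Choose a function $w$ of $y_j$ that attains equality in (2). By (4) and (2),
$$
Y_j(u)=\mathbb E[y_jw]\ge\varphi_j\,\mathbb E[x_jw]\ge\varphi_j\int_0^uQ_{x_j}.
$$
This proves (3), with $u=1$ following by monotone convergence. ∎

*Proof of the lower bounds in Theorem 3.1.* Let $C$ and $a$ be as in Proposition 3.2. We first consider adaptive grids. Starting from $Y_M(u)=u$, induction in (3) gives
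$$
Y_{M+1-n}(u)\ge\Big(\frac f{r^2}\Big)^{2^{n-1}-1}\frac{u^{2^n-1}}{\Pi_n}\qquad(1\le n\le M-1). \tag{9}
$$
One more application of (3), now with $\varphi_1=1$, yields $a\,r^{2h}\ge f^{h-1}/\Pi_M$. By the inequality of arithmetic and geometric means,
$$
C=(1-f)a+2h\cdot\frac r{2h}\ \ge\ (2h+1)\Big(\frac{(1-f)f^{h-1}}{(2h)^{2h}\,\Pi_M}\Big)^{\frac1{2h+1}} .
$$
Letting $f\downarrow1-1/h$ gives $C\ge C_M^{\rm ad}$.

For static grids, $Y_j(u)=uy_j$ with constants $y_j$ that do not depend on $f$. Taking $f=1$ in (3) gives $y_j\ge y_{j+1}^2/(3C^2)$, and therefore $y_2^2\ge(3C^2)^{1-h}$. Taking $j=1$ and letting $f\downarrow0$ gives $0\le a\le C$ and
$$
y_2^2\le3a(C-a)^2\le\tfrac49C^3 .
$$
Together, these bounds give $C^{2h+1}\ge27/(4\cdot3^h)$. ∎

### 3.2 Optimal batch sizes

The lower bound indicates that the number of pulls of an arm should be random. We implement this with random labels. Fix an integer $J\ge2$, let $\varepsilon=1/J$, and give each arm $i$ a label $c_i\in[J]$ in one of two ways.

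- Under *common labeling*, all arms receive the same uniformly distributed label. We put $m=\bar k=k$.
- Under *balanced labeling*, we put $m=\lceil k/J\rceil$ and $\bar k=Jm$. We add $\bar k-k$ dummy arms, which are never pulled, and assign the labels uniformly at random so that each is used $m$ times.

A *class* is the set of real arms with a given label. In both schemes, the label of an arm is uniform on $[J]$ and independent of the set of arms that share it.

**Definition 3.3** (Design). A *design* consists of a labeling scheme and positive continuous functions $x_j(c,\cdot)$, $y_j(c,\cdot)$ and $r(\cdot)$ on $[\varepsilon,1]$, for $j\in[M-1]$ and $c\in[J]$. These functions do not depend on $k$. With $y_M=1$, they satisfy the following conditions.

- **(D1)** The function $x_j(c,f)$ is nonincreasing in $f$, and $y_j(c,f)$ is nondecreasing in $f$. Neither $x_1$ nor $y_1$ depends on $f$.
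- **(D2)** Under common labeling, $y_j(c,f)=\varphi_jx_j(c,f)$. Under balanced labeling, $y_j(c,f)=\varphi_jJ^{-1}\sum_{c'}x_j(c',f)$.
- **(D3)** For all $j$, $f$ and $\eta>0$, we have $J^{-1}\sum_cy_{j+1}(c,f)\,\mathbf 1\{x_j(c,f)\le\eta\}\le r(f)\sqrt\eta$.

For a design, we write $a=J^{-1}\sum_cx_1(c,1)$ and $\lambda=(\min_{j,c,f}x_j(c,f))^{-1/2}$.

Conditions (D2) and (D3) are discrete versions of (4) and (8). The following policy turns a design into an allocation. It uses the threshold $A=L^{1/4}$.

> **Algorithm 1** (Batched selection with validation)
>
> Draw the labels. Declare all arms active, let arm 1 be the leader, and set $q_{1,i}=1$ and $\hat f=1$. For $j=1,\dots,M-1$:
>
> 1. Set the batch size to $B_j=\lceil\bar k\{(1+\varepsilon)\,y_j(c_1,\hat f)\,\nu_j+2\}\rceil$.
> 2. Pull each active arm $\lceil x_j(c_i,\hat f)\nu_j/q_{j,i}^2\rceil$ times, and let $X_{j,i}$ be the average of these rewards. Call an active arm *full* if $q_{j,i}=1$. Pull each full arm a further $\lceil\varepsilon x_j(c_i,\hat f)\nu_j\rceil$ times, with average $V_{j,i}$. Give the remaining pulls of the batch to the current leader.
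> 3. Give each active arm the score $X_{j,i}-\lambda q_{j,i}^2\delta_j$. In each class that has a full arm, nominate the full arm with the largest $X_{j,i}$ and give it the additional score $V_{j,i}$. Let $b_j$ be the largest of all scores. The arm that holds it becomes the leader.
> 4. For each active arm, set $d_{j,i}=(b_j-X_{j,i})_+$ and $q_{j+1,i}=\max\{1,\,d_{j,i}/(As_j)\}$.
> 5. If $j=1$, keep active only the arms in $\mathcal S=\{i:X_{1,i}\ge\max_lX_{1,l}-\varepsilon\}$. Reset $\hat f$ to the smallest multiple of $\varepsilon$ such that every class contains at most $\hat fm$ arms of $\mathcal S$.
>
> In batch $M$, give all $B_M=T-\sum_{j<M}B_j$ remaining pulls to the leader.

By (D2) and the choice of $\hat f$, the pulls scheduled in step 2 always fit into the batch. Moreover $\sum_{j<M}B_j=O(k\nu_{M-1})=O(T/\theta)$, so the policy is well defined for large $k$.

**Proposition 3.4** (Regret of a design). *Under (A1)–(A3), the maximal regret $R$ of Algorithm 1 satisfies*
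$$
\limsup\frac R\rho\le(1+\varepsilon)\max_{\varepsilon\le f\le1}\big\{(1-f+4\varepsilon)\,a+r(f)\big\}.
$$

*Proof.* Fix $\mu\in\Theta$. All error terms are uniform in $\mu$, and constants may depend on $M$ and the design. We write $\xi=O_*(t)$ if, for every $p\ge1$, the $L^p$-norm of $\xi$ given the labels is at most $C_pt$ for a constant $C_p$. Let $\xi_{j,i}=X_{j,i}-\mu_i$. Given the past, this variable is centered Gaussian with standard deviation at most $\lambda q_{j,i}s_j$. For an arm that is inactive in batch $j$, we set $\xi_{j,i}=d_{j,i}=0$ and $q_{j,i}=1$. The symbol $\hat f$ refers to the value chosen after the first batch.

*Step 1: the first batch.* Let $f_0$ be the fraction of arms with $\Delta_i\le2\varepsilon$, and let $f^+=(f_0+2\varepsilon)\wedge1$. The average gap is at most $1-f^++4\varepsilon$. Each arm is scheduled at most $(1+\varepsilon)a\nu_1+2$ times in expectation, and only $O(k+\nu_1)=o(\rho)$ pulls remain for the leader. The expected regret of the first batch is therefore at most
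$$
(1+\varepsilon)(1-f^++4\varepsilon)\,a\rho+o(\rho). \tag{10}
$$

Since $s_1^{-2}\ge L\theta^2$, a union bound shows that $\max_i|\xi_{1,i}|\le\varepsilon/4$ except with probability $O(\theta^{-p})$, for every $p$ and given the labels. On this event,
$$
\{i:\Delta_i\le\varepsilon/2\}\subseteq\mathcal S\subseteq\{i:\Delta_i\le2\varepsilon\}. \tag{11}
$$
Under common labeling, the nonempty class contains $f_0m$ arms with $\Delta_i\le2\varepsilon$. Under balanced labeling, the number of such arms in a class is hypergeometric, with mean at most $f_0m$ and variance at most $m$. In both cases $P(\hat f\le f^+)\to1$.

*Step 2: moment bounds.* For $1\le j\le M-1$, let $e_j\ge0$ be the largest amount by which a score in batch $j$ exceeds the mean of its arm. Let $G_j=(\mu_*-b_j)_+\wedge1$. We claim that
$$
e_j=O_*(s_j),\quad
\xi_{j,i}=O_*\Big(s_j+\frac{s_j\Delta_i}{s_{j-1}}\Big),\quad
d_{j,i}=O_*(s_j+\Delta_i),\quad
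G_j=O_*(\delta_j). \tag{12}
$$
There are at most $J$ validation scores, and each has a conditionally Gaussian error with standard deviation at most $\lambda s_j/\sqrt\varepsilon$. For the other scores, write $q=q_{j,i}\ge1$. Given the past and for $z\ge0$,
$$
P\big(\xi_{j,i}-\lambda q^2\delta_j>\lambda zs_j\big)\le\exp\Big(-\frac{(q^2\sqrt L+z)^2}{2q^2}\Big)\le\frac{e^{-z}}k .
$$
A union bound proves the claim for $e_j$.

Next suppose that $q_{j,i}=O_*(1+\Delta_i/s_{j-1})$, which is true for $j=1$. The bound for $\xi_{j,i}$ follows. Since $d_{j,i}\le\Delta_i+e_j+|\xi_{j,i}|$, so does the bound for $d_{j,i}$. This in turn gives $q_{j+1,i}=O_*(1+\Delta_i/s_j)$ and completes the induction.

Finally, if arm $*$ is active, then $G_j\le|\xi_{j,*}|+\lambda q_{j,*}^2\delta_j=O_*(\delta_j)$. By (11), it is inactive with probability $O(\theta^{-p})$ for every $p$. Since $G_j\le1$ and $\delta_j\ge\theta^{-2^M}$, this proves (12).

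*Step 3: reduction to the largest score.* We show that, for $1\le j\le M-1$, the expected regret of batch $j+1$ is at most
$$
\mathbb E[B_{j+1}G_j]+o(\rho). \tag{13}
$$
Each pull of arm $i$ costs at most $G_j+(\Delta_i-G_j)_+$, so it suffices to bound the total of the second terms. The leader has gap at most $G_j+e_j$. The pulls given to it as leader thus contribute $O(k\nu_{j+1}s_j)=O(\rho/\sqrt L)$. This settles the last batch.

For $j+1<M$, an active arm $i$ is scheduled at most $O(\nu_{j+1}/q_{j+1,i}^2)+2$ times. It satisfies
$$
\Delta_i\le G_j+d_{j,i}+|\xi_{j,i}|,\qquad d_{j,i}/q_{j+1,i}^2\le As_j . \tag{14}
$$
We claim that
$$
\mathbb E\big[(\Delta_i-G_j)_+\,q_{j+1,i}^{-2}\,\mathbf 1\{i\in\mathcal S\}\big]=O(As_j).
$$
If $\Delta_i\le s_{j-1}$, then $\mathbb E|\xi_{j,i}|=O(s_j)$ and the claim follows from (14).

If $\Delta_i>s_{j-1}$, then $(G_j+|\xi_{j,i}|)/\Delta_i=O_*(\theta^{-1/2})$ by (12) and (1). Markov's inequality for a high moment shows that this ratio exceeds $1/2$ with probability $O(\theta^{-2^M})=O(s_j)$. Otherwise $\Delta_i\le2d_{j,i}$, and (14) applies again.

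Summing over the arms, the scheduled pulls contribute $O(k\nu_{j+1}As_j+k)=O(\rho L^{-1/4}+k)=o(\rho)$. This proves (13).

*Step 4: the nominee from the class of the best arm.* Let $\mathcal C$ be the class of arm $*$, and let
$$
v_j(f)=\sigma\big/\sqrt{\lceil x_j(c_*,f)\,\nu_j\rceil}.
$$
For the full arms of $\mathcal C$, write $X_{j,i}=\mu_i+v_j(\hat f)Z_i$. For all other arms, let $Z_i$ be auxiliary independent standard normal variables. The vector $Z$ is then standard normal and independent of the labels and of the batches before $j$. Let $g$ be the function of Lemma 2.2 for $\mathcal C$ and $Z$. Let $W(f)$ be the almost surely unique maximizer of $\mu_i+v_j(f)Z_i$ over $\mathcal C$.

We claim that $W(\hat f)$ is full with probability tending to one. For $j=1$, all arms are full. For $j\ge2$, fix one of the $J$ possible values $f$ of $\hat f$. The gap of $W(f)$ is at most $2v_j(f)\max_i|Z_i|$, which has mean $O(\delta_j)=o(s_{j-1})$. By (11) and (12), any fixed arm with gap at most $s_{j-1}$ fails to be full in batch $j$ with probability $O(1/\theta+1/A)$, given the labels. Also given the labels, $W(f)$ is independent of the set of full arms. Hence $W(f)$ is full with probability tending to one, and a union bound over $f$ proves the claim.

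If $W(\hat f)$ is full, it is the nominee of its class. Then $G_j$ is at most $g(v_j(\hat f))$ plus the absolute error of its validation score, which is $O_*(s_j)$. By (12) and the Cauchy–Schwarz inequality, an event of vanishing probability contributes $o(k\nu_{j+1}\delta_j)=o(\rho)$ to $\mathbb E[B_{j+1}G_j]$. We may therefore also restrict to the event $\hat f\le f^+$.

On this event, (D1) and the monotonicity of $g$ give
$$
B_{j+1}\,g(v_j(\hat f))\le(1+\varepsilon+o(1))\,k\nu_{j+1}\,y_{j+1}(c_*,f^+)\;g\Big(\frac{s_j}{\sqrt{x_j(c_*,f^+)}}\Big).
$$
The label $c_*$ is uniform and independent of $(\mathcal C,Z)$, and the function $\bar g(v)=\mathbb E[g(v)]$ is the same for all $j$. Let $\Gamma_j$ be the measure that, for each $c\in[J]$, places mass $k\nu_{j+1}y_{j+1}(c,f^+)/J$ at the point $s_j/\sqrt{x_j(c,f^+)}$. We have shown that
$$
\mathbb E[B_{j+1}G_j]\le(1+\varepsilon+o(1))\int\bar g\,d\Gamma_j+o(\rho). \tag{15}
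$$

*Step 5: summation over the batches.* By (D3) and (1),
$$
v\,\Gamma_j([v,\infty))\le k\nu_{j+1}\,r(f^+)\,s_j=r(f^+)\,\rho/\sqrt L .
$$
Nearly the same bound holds for $\Gamma=\Gamma_1+\dots+\Gamma_{M-1}$, because the summands live on separated scales. Indeed, let $j$ be the largest index with $\Gamma_j([v,\infty))>0$, if there is one. Then $v=O(s_j)$. For $l<j$, the total mass of $\Gamma_l$ is $O(\rho/(\sqrt L\,s_l))$, and $s_j/s_l\le1/\theta$. Hence, uniformly in $v$,
$$
v\,\Gamma([v,\infty))\le\big(r(f^+)+o(1)\big)\rho/\sqrt L .
$$
Lemma 2.2 now gives $\int\bar g\,d\Gamma\le(r(f^+)+o(1))\rho$. Together with (10), (13) and (15), this proves the proposition. ∎

*Proof of the upper bounds in Theorem 3.1.* For each $J$ we specify a design. We then apply Proposition 3.4 and let $J\to\infty$.

For static grids, let $C=C_M^{\rm st}$, and set $r_1=2C/3$ and $r_j=C$ for $j\ge2$. Use balanced labeling and define, backwards from $y_M=1$,
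$$
x_j(c,f)=\frac1{\varphi_j}\Big(\frac{c\,y_{j+1}}{Jr_j}\Big)^2,\qquad
y_j=\frac1J\sum_{c=1}^J\Big(\frac{c\,y_{j+1}}{Jr_j}\Big)^2 .
$$
The $y_j$ are constants, so the grid is static. Conditions (D1) and (D2) are immediate. The left side of (D3) is at most $r_j\sqrt{\varphi_j\eta}$, so we may take $r(f)=C\max\{2/3,\sqrt f\}$. As $J\to\infty$, the recursion becomes $y_j=y_{j+1}^2/(3r_j^2)$, and
$$
a\to\tfrac94\,(3C^2)^{-h}=C/3 .
$$
The upper bound follows because
$$
(1-f)/3+\max\{2/3,\sqrt f\}\le1\qquad(0\le f\le1). \tag{16}
$$

For adaptive grids, put
$$
f_*=1-\frac1h,\qquad \beta=\frac{h-1}{2h},\qquad
\kappa=\Big(\frac{2f_*^{\,h-1}}{\Pi_M}\Big)^{\frac1{2h+1}},\qquad
r(f)=\kappa\,\frac{f^\beta}{f_*^{\,\beta}} .
$$
Use common labeling and define, backwards from $y_M=1$,
$$
x_j(c,f)=\Big(\frac1{Jr(f)}\sum_{c'\le c}y_{j+1}(c',f)\Big)^2,\qquad y_j(c,f)=\varphi_j\,x_j(c,f).
$$
Condition (D2) holds by definition. So does (D3), because $x_j$ is increasing in $c$. By induction, $x_{M-n}(c,f)$ is proportional to $f^{(2^n-1)/h-1}$ for $1\le n\le M-1$. These exponents lie in $(-1,0]$, and the last one is zero. This gives (D1).

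As $J\to\infty$, the sums converge to the iterated integrals that led to (9). Evaluating them at $f=1$ gives
$$
a\to\frac1{\Pi_M\,r(1)^{2h}}=\frac\kappa2 .
$$
For $h>1$, the concave function $r$ has value $\kappa$ and slope $\kappa/2$ at $f_*$. For $h=1$, it equals $\kappa$ and $f_*=0$. In both cases $r(f)\le\kappa+\kappa(f-f_*)/2$. Therefore
$$
(1-f)\frac\kappa2+r(f)\le\kappa\Big(1+\frac1{2h}\Big)=C_M^{\rm ad},
$$
which completes the proof of Theorem 3.1. ∎

## 4 Extension to randomized grids

An adaptive grid has two advantages over a static one, since it can be random and it can react to the data. To separate them, call a grid *randomized* if it depends on the seed only. The allocation within each batch may still depend on earlier rewards. Let $R^{\rm ra}$ be the minimax regret over this class.

**Corollary 4.1** (Randomized grids). *Under (A1)–(A3),*
$$
\frac{R^{\rm ra}}\rho\ \to\ C_M^{\rm ra}=\Big(\frac{27}{4\,\Pi_M}\Big)^{\frac1{2h+1}} .
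$$
*For $M=2$, all three constants equal $(9/4)^{1/3}$. For every $M\ge3$,*
$$
C_M^{\rm ad}<C_M^{\rm ra}<C_M^{\rm st}.
$$

*Proof.* For the lower bound, we use that the functions $Y_j$ in Proposition 3.2 do not depend on $f$. Inequality (9) with $f=1$ gives $Y_2(u)\ge C^{1-h}u^h/\Pi_{M-1}$. Taking $j=1$ in (3) and letting $f\downarrow0$ gives $0\le a\le C$ and
$$
\tfrac4{27}C^3\ge a(C-a)^2\ge\int_0^1Y_2^2\ge\frac{C^{2-2h}}{\Pi_M}.
$$
Thus $C\ge C_M^{\rm ra}$.

For the upper bound, let $C=C_M^{\rm ra}$, and set $r_1=2C/3$ and $r_j=C$ for $j\ge2$. Use common labeling with $y_M=1$ and
$$
y_j(c)=\Big(\frac1{Jr_j}\sum_{c'\le c}y_{j+1}(c')\Big)^2,\qquad x_j(c,f)=\frac{y_j(c)}{\varphi_j}.
$$
The batch sizes depend only on the label. As before, (D1)–(D3) hold with $r(f)=C\max\{2/3,\sqrt f\}$. As $J\to\infty$, we have $a\to9/(4\Pi_MC^{2h})=C/3$. Proposition 3.4 and (16) give the upper bound.

The case $M=2$ of the comparison follows by substituting $h=1$ and $\Pi_2=3$. For $M\ge3$, the recursion for $\Pi_M$ gives $\Pi_M>3^h$, so $C_M^{\rm ra}<C_M^{\rm st}$. Since $h\ge3$, we also have
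$$
\Pi_M\,(C_M^{\rm ad})^{2h+1}\le2\Big(1+\frac1{2h}\Big)^{2h+1}\le\frac{7e}3<\frac{27}4,
$$
so $C_M^{\rm ad}<C_M^{\rm ra}$. ∎

Table 1 lists the constants. The last column contains their limits as $M\to\infty$. These are $3^{-1/2}$ for static grids and $\prod_{n\ge1}(2^n-1)^{-2^{-n}}$ for the other two classes.

**Table 1.** Leading constant of the minimax regret.

| Grid | $M=2$ | $M=3$ | $M=4$ | $M=5$ | limit |
|---|---|---|---|---|---|
| static | 1.310 | 0.820 | 0.680 | 0.625 | 0.577 |
| randomized | 1.310 | 0.727 | 0.546 | 0.468 | 0.388 |
| adaptive | 1.310 | 0.635 | 0.507 | 0.451 | 0.388 |

**Remark 4.2.** Our adaptive grids depend on the rewards only through $\hat f$, the rounded fraction of arms that survive the first batch. Hence the entire grid can be announced after the first batch, and later revisions cannot improve the leading constant.

## 5 Conclusion

For a fixed number of batches and many Gaussian arms, the minimax regret of the batched bandit problem is asymptotic to an explicit multiple of $(2\sigma^2k\log k)^{1-\gamma}T^\gamma$. The multiple depends on how the batch sizes may be chosen. From three batches on, random batch sizes are strictly better than fixed ones, and batch sizes that react to the first batch are better still.

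The constants are limits as $k\to\infty$, and we give no rate of convergence. Our error terms decay only as powers of $\log k$, so Table 1 need not describe experiments with a few arms. The limit in $M$ is taken after the limit in $k$. Exact constants for a fixed number of arms, for a growing number of batches, and for rewards whose variance depends on the mean are not determined here.
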